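\documentclass[aps,reprint,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Core and Halo of an Expanding Resonant Fermi-Fermi Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an analytic theory of the bimodal expansion observed in resonant mixtures of $^{161}$Dy and $^{40}$K. For a dilute minority species released from an isotropic trap, we derive the expansion profile in the hydrodynamic limit from the Boltzmann equation. A single Kummer function connects core and halo for any mass ratio and scattering length, and the halo population follows a power law whose exponent is the ratio of the two spring constants. For arbitrary populations and trap anisotropy, we obtain the exact leading term of the early deformation of both clouds. Side wings develop in the species with the higher trap frequency. Mass imbalance amplifies the effect, but is neither necessary nor sufficient for it.
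\end{abstract}

\maketitle

Time-of-flight expansion is a central probe of strongly interacting Fermi gases. It has revealed their hydrodynamic behavior \cite{OHara}, and a bimodal profile of the minority component has served as a signature of superfluidity in imbalanced spin mixtures \cite{Zwierlein}. Such a signature would be valuable in mixtures of different species, for which unconventional paired phases are predicted \cite{Gubbels}. Hydrodynamic expansion has been observed in $^6$Li-$^{40}$K \cite{Trenkwalder} and in $^{161}$Dy-$^{40}$K \cite{Ravensbergen,Ye2022}.

A complication is that a species mixture can become bimodal without any pairing. Ravensbergen \emph{et al.}\ \cite{Ravensbergen} found that, on resonance, the K cloud separates into a core and a broad halo while the Dy cloud stays nearly Gaussian. They reproduced the profiles in a Monte-Carlo simulation and attributed them to mass imbalance, as does a later review \cite{Review}. Subsequent work has characterized the interspecies friction, using a model of rigid clouds \cite{Ye2025}. To our knowledge, no formula exists for the shape or the population of the halo. The difficulty lies at the edge of the cloud, where the diffusion coefficient diverges and hydrodynamics fails. This problem is familiar from spin transport in traps, where it has been treated with approximate boundary conditions \cite{BruunPethick} or with extended fluid equations \cite{Schaefer}.

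In this Letter, we solve the edge problem for the expanding mixture. Our main result, Eq.~(\ref{main}), gives the profile of a dilute minority species in the hydrodynamic limit, from the center of the cloud out into the halo. We prove it for the full collision operator, without a moment closure and without imposing a boundary condition. Two further results hold at any collision rate. Equation~(\ref{kurt}) describes the onset of the deformation for arbitrary populations, and Eq.~(\ref{bound}) limits its size for a dilute minority. The proofs not given in the text are in the appended Supplemental Material.

We use the kinetic model simulated in Ref.~\cite{Ravensbergen}. Atoms move classically, and unlike atoms scatter isotropically with the cross section $\sigma=4\pi a^2/(1+k^2a^2)$. Here $a\neq0$ is the scattering length and $\hbar k=m_rg$, with reduced mass $m_r$ and relative speed $g$. We call the species K and Dy, but their masses $m$ and $M$ are arbitrary. At $t=0$ they are released from equilibrium at temperature $T$ in concentric harmonic traps with frequencies $\Omega$ (K) and $\omega$ (Dy). We define
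\begin{equation}
\mu=\frac mM,\quad \kappa=\frac{m\Omega^2}{M\omega^2},\quad
\nu=\kappa-\mu=\mu\,\frac{\Omega^2-\omega^2}{\omega^2}.
\end{equation}

The origin of the side wings can be seen right after the release. For this purpose we admit any atom numbers and different frequencies $\Omega_i$, $\omega_i$ along the three axes. Without collisions, the K velocity distribution at position $\bv x$ is Gaussian, with mean $\Omega_i^2tx_i/(1+\Omega_i^2t^2)$ and temperature $T/(1+\Omega_i^2t^2)$ along axis $i$, and similarly for Dy. To first order in $t$, the two species therefore have equal temperatures and a relative drift $u_i=(\Omega_i^2-\omega_i^2)tx_i$. A collision changes the K momentum by $-m_r\bv g$ on average. Expanding the distribution of $\bv g$ to first order in $\bv u$ gives the usual friction force density $-\beta n_{\rm K}n_{\rm Dy}\bv u$ \cite{Vichi,Ye2025}, with $\beta=m_r^2\,\overline{\sigma g^3}/(3k_BT)$. The bar denotes a thermal average.

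The collision term $C(t,\bv x,\bv v)$ is thus of order $t$. It changes the K density by
\[
\delta n_{\rm K}=\int_0^t\!dt'\!\int\! d^3v\;C\big(t',\bv x-(t-t')\bv v,\bv v\big).
\]
We expand in $(t-t')\bv v$. The zeroth order vanishes by number conservation, and the first order contains the friction force. This leaves
\begin{equation}
\delta n_{\rm K}=\frac{\beta t^3}{6m}\sum_i(\Omega_i^2-\omega_i^2)\,
\partial_i(x_in_{\rm K}n_{\rm Dy})+O(t^4).
\end{equation}
The product $n_{\rm K}n_{\rm Dy}$ is a Gaussian whose variance along axis $i$ is $\kappa_i/(1+\kappa_i)$ times that of $n_{\rm K}$. Integrating by parts, we find for the excess kurtosis $\mathcal K=\langle x_i^4\rangle/\langle x_i^2\rangle^2-3$ of the doubly integrated profile
\begin{equation}
\mathcal K_{\rm K}=\frac{2\gamma_d\,\kappa_i}{(1+\kappa_i)^2}\,
(\Omega_i^2-\omega_i^2)\,t^3+O(t^4),
\label{kurt}
\end{equation}
where $\gamma_d=\beta\int n_{\rm K}n_{\rm Dy}\,d^3x/(mN_{\rm K})$ is the initial drag rate. Exchanging the species gives, to the same order,
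\begin{equation}
\mathcal K_{\rm Dy}=-\frac{mN_{\rm K}}{MN_{\rm Dy}}\,\mathcal K_{\rm K}.
\end{equation}
Wings ($\mathcal K>0$) appear in the species with the higher trap frequency, whether it is the lighter or the heavier one. For the atom numbers of Ref.~\cite{Ravensbergen}, the early deformation of Dy is ten times weaker than that of K, in line with the nearly Gaussian Dy profile seen there. In isotropic traps with $\Omega=\omega$, the local velocities and temperatures coincide at all times. The collision term then vanishes, as in Boltzmann's exact solutions \cite{GueryOdelin}, and both clouds remain Gaussian for any mass ratio.

To follow the expansion to long times, we consider isotropic traps and the minority limit $N_{\rm K}/N_{\rm Dy}\to0$. The Dy cloud then expands freely, and K obeys a linear Boltzmann equation. We measure the radius $r$ in units of the instantaneous Dy width $[k_BT(t^2+\omega^{-2})/M]^{1/2}$. A K cloud perfectly locked to the Dy flow would keep the normalized density
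\begin{equation}
\rho_0(r)=(\kappa/2\pi)^{3/2}e^{-\kappa r^2/2}.
\end{equation}
We denote the true density by $\rho(r)$, and the fractions of $\rho$ and $\rho_0$ outside the radius $r$ by $P(r)$ and $P_0(r)$.

As in Ref.~\cite{Ravensbergen}, we characterize the interaction by the resonant collision rate $\gamma=4\pi\hat n_{\rm Dy}\bar v/\bar k^2$. Here $\hat n_{\rm Dy}$ is the initial peak density, $\bar v=\sqrt{8k_BT/\pi m_r}$, and $\bar k=m_r\bar v/\hbar$. The profile depends on $\gamma$, $a$, and $t$ through a single number $\epsilon$, which is the time integral of the diffusion coefficient at the center of the comoving frame. Its exact definition is Eq.~(\ref{eps}), and it always lies between $(9\pi/32)\,\epsilon_+\approx0.88\,\epsilon_+$ and
\begin{equation}
\epsilon_+=\frac43\,\frac{M}{m_r}\,\frac{\omega}{\gamma}
\left[\arctan\omega t+\frac{2\,\omega t}{\pi(\bar ka)^2}\right].
\label{epsplus}
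\end{equation}

\emph{Theorem.} Fix $\mu>0$, $\kappa>0$, $\bar ka$, and $0<\omega t<\infty$. On resonance, $t=\infty$ is also allowed. In the hydrodynamic limit $\gamma/\omega\to\infty$,
\begin{equation}
P(r)=P_0(r)\,\Phi(\tau)\,[1+o(1)],\qquad \tau=\epsilon\,r^2e^{r^2/2},
\label{main}
\end{equation}
where $\Phi(0)=1$ and
\begin{equation}
\Phi(\tau)=\frac{\Gamma(\kappa+1)}{\Gamma(\mu+1)}\;\tau^{\nu}\,
{}_1F_1\!\left(-\nu;\,\mu+1;\,-\frac1\tau\right).
\label{Phi}
\end{equation}
For every finite $\tau_{\max}$, the relative error vanishes uniformly over all radii with $\tau\le\tau_{\max}$.

This expression contains both components of the bimodal cloud. For $\tau\ll1$ we have $\Phi\approx1$, which describes a core locked to the Dy flow. For large $\tau$, Kummer's function ${}_1F_1$ tends to one, and the limiting profile becomes
\begin{equation}
P_0\Phi\simeq\sqrt{\frac{2\kappa}{\pi}}\,
\frac{\Gamma(\kappa+1)}{\Gamma(\mu+1)}\;r\,(\epsilon r^2)^{\nu}\,e^{-\mu r^2/2}.
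\label{wing}
\end{equation}
The Gaussian factor has the variance $k_BT(t^2+\omega^{-2})/m$ in the laboratory, so that it is wider than the core by exactly $\Omega/\omega$. The function $\Phi$ is strictly increasing for $\nu>0$ and strictly decreasing for $\nu<0$. The wings are therefore enhanced if and only if $\Omega>\omega$, which extends the criterion of Eq.~(\ref{kurt}) to the whole expansion. In particular, a halo also forms for equal masses if the minority is more tightly confined.

As a measure of the halo population we take the fraction of atoms beyond the crossover radius $r_*$, defined by $\tau=1$. With $r_*^2\simeq2\ln(1/\epsilon)$ and $e^{-r_*^2/2}=\epsilon r_*^2$, Eq.~(\ref{main}) yields
\begin{equation}
P(r_*)\simeq\sqrt{\frac{2\kappa}{\pi}}\;\Phi(1)\;
\epsilon^{\kappa}\left(2\ln\frac1\epsilon\right)^{\kappa+1/2}.
\label{fraction}
\end{equation}
The halo vanishes in the hydrodynamic limit, in a way that no power series in $1/\gamma$ can reproduce. In a single-color optical trap, the exponent $\kappa$ is the ratio of the two polarizabilities and does not involve the masses.

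The Dy-K mixture happens to be a particularly simple case. Its parameters $\mu=0.248$ and $\Omega/\omega=3.60$ \cite{Ravensbergen} are within one percent of $1/4$ and $\sqrt{13}$. For the latter values, $\kappa=13/4$ and $\nu=3$, and the Kummer series terminates:
\begin{equation}
\Phi(\tau)=1+\frac{39}{4}\,\tau+\frac{351}{16}\,\tau^2+\frac{585}{64}\,\tau^3 .
\end{equation}

The role of mass imbalance becomes clear from a bound that requires no hydrodynamic limit. For any collision rate and $2\kappa>1+\mu$, the minority density satisfies
\begin{equation}
\int(\rho-\rho_0)^2e^{\mu r^2/2}d^3r\le
\frac{3\,\nu^2\kappa^3\,\epsilon}{2(2\pi)^{3/2}(2\kappa-\mu-1)^{5/2}} .
\label{bound}
\end{equation}
At fixed $\kappa>1/2$, the coefficient of $\epsilon$ stays finite as $\mu\to0$. A halo of appreciable weight thus requires that $\epsilon$ is not small, while a collision-dominated core requires $\gamma\gg\omega$. On resonance, Eq.~(\ref{epsplus}) shows that both conditions can be met only in the window
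\begin{equation}
1\ll\gamma/\omega\lesssim M/m_r .
\end{equation}
The frequency mismatch produces the halo, and a large mass ratio opens the window in which it can be conspicuous.

For the experiment of Ref.~\cite{Ravensbergen}, with $\gamma\approx10^4\,{\rm s}^{-1}$, $\omega/2\pi=120$\,Hz, and $t=4.5$\,ms, we obtain $\epsilon\approx0.6$ on resonance. This is consistent with the pronounced halo observed despite the high collision rate. Equation~(\ref{epsplus}) also suggests why the expansion locates the resonance so well. The parameter $\epsilon_+$ doubles at $1/(\bar k|a|)=[\pi\arctan(\omega t)/2\omega t]^{1/2}$, a detuning that shrinks as $t^{-1/2}$ for long times of flight. For the above parameters it corresponds to about 0.5\,G, comparable to the half width of 0.37\,G measured for the central fraction.

These comparisons are only qualitative. The experiment had $N_{\rm K}/N_{\rm Dy}=0.4$, an aspect ratio of about two, and a value of $\epsilon$ outside the asymptotic regime of Eq.~(\ref{main}). We have not established a rate of convergence, and we expect it to be slow because the Knudsen number in the crossover region is of order $1/r_*$. The prediction that is easiest to test is the change of sign at $\Omega=\omega$, for which a species-selective potential would be sufficient.

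The theorem remains valid when the majority is an ideal Fermi gas at any fixed fugacity and Pauli blocking is included in the collisions. Interaction effects beyond binary collisions are outside our model. Within it, isotropic traps with matched frequencies remove the collisional halo completely, which should help to separate it from the bimodality caused by pairing.

In conclusion, we have obtained in closed form the hydrodynamic limit of the core-halo profile of a minority species in an expanding resonant mixture, a profile previously known only from simulation. The solution fixes the width, the amplitude, and the population of the halo. It identifies the mismatch of the trap frequencies as the cause of the bimodality and mass imbalance as its amplifier.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

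Here we prove the bounds on $\epsilon$, the inequality (\ref{bound}), and the theorem. Several ingredients are known: the lens transformation \cite{Lens}, the Chapman-Enskog diffusion coefficient and the Lorentz-gas ratio $32/9\pi$ \cite{CC}, and the general method for diffusion limits of linear kinetic equations \cite{DiffLimit}. The diffusion equation that emerges also describes a trace gas in an isothermal atmosphere \cite{Liwshitz}, and it was solved by Feller \cite{Feller1951}. What has to be shown is that it governs the edge of the expanding cloud with vanishing \emph{relative} error. This is not obvious, because the outer region is collisionless, and because the interior holds far more atoms than the edge and is transparent to the fastest of them.

\section*{1. The comoving frame}

We use the units $1/\omega$ for time, $v_0=\sqrt{k_BT/M}$ for velocity, and $v_0/\omega$ for length. With $b=\sqrt{1+t^2}$, set
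\[
\bv r=\bv x/b,\qquad \bv w=b\bv v-t\bv x/b,\qquad \theta=\arctan t .
\]
This map preserves the phase-space volume and turns free flight into harmonic motion, generated by $A=\bv w\cdot\nabla_r-\bv r\cdot\nabla_w$. Since $r^2+w^2=|\bv x-\bv vt|^2+v^2$, the Dy distribution becomes stationary. It is proportional to $e^{-(r^2+W^2)/2}$, where $\bv W$ is the transformed Dy velocity. In the collision integral, $dt=b^2d\theta$, the velocity volume element contributes $b^{-3}$, and the relative speed in the laboratory is $g/b$, where from now on $\bv g=\bv w-\bv W$. The collision kernel is therefore proportional to
\[
B_\theta(g)=\frac{g}{g^2+\eta_\theta^2},\qquad
\eta_\theta=\frac{\bar g}{\bar k|a|\cos\theta},\qquad
\bar g=\frac{\bar v}{v_0}=\sqrt{\frac{8M}{\pi m_r}} .
\]
The time of flight corresponds to a final value $\theta_1$. Under the assumptions of the theorem, $\eta_\theta$ is bounded and continuous on $[0,\theta_1]$. It vanishes identically on resonance.

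Let $\E$ denote the average over independent centered Gaussian vectors $\bv w$ and $\bv W$, with variances $1/\mu$ and $1$ per component, and over a uniformly distributed direction of $\bv g'$, with $|\bv g'|=g$. The K velocity after a collision is $\bv w'=\bv w+(\bv g'-\bv g)/(1+\mu)$. The center-of-mass velocity is independent of $\bv g$, so $\E$ is invariant under the exchange of primed and unprimed velocities. We write $\langle\cdot\rangle$ for the average over $\bv w$ alone, and $h'=h(\bv w')$. With the K distribution written as $e^{-\mu(r^2+w^2)/2}h$, up to normalization, the Boltzmann equation reads
\begin{equation}
(\partial_\theta+A)h=-\Lambda e^{-r^2/2}L_\theta h,\qquad
h|_{\theta=0}=e^{-\nu r^2/2},\qquad \Lambda=\bar g\,\gamma/\omega .
\label{BE}
\end{equation}
Here $L_\theta h=\E[B_\theta\,(h-h')\,|\,\bv w]$. This operator is symmetric and nonnegative, with
\[
\cE(h,\chi)\equiv\langle\chi L_\theta h\rangle
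=\tfrac12\E[B_\theta\,(h'-h)(\chi'-\chi)],\qquad \cE(h)\equiv\cE(h,h).
\]
The pair $(\bv w,\bv w')$ has an almost everywhere positive density, so $\cE(h)=0$ only if $h$ does not depend on $\bv w$.

The collision frequency is bounded, since $\E[B_\theta|\bv w]\le\E[g^{-1}|\bv w]\le\sqrt{2/\pi}$. Equation~(\ref{BE}) is thus a bounded jump perturbation of a flow that preserves the measure $e^{-\mu(r^2+w^2)/2}d^3r\,d^3w$. It has a unique solution for integrable data. The evolution preserves positivity, constant upper bounds, and the atom number, and it is a contraction in $L^1$. For the same reason, the quadratic identities below hold for square-integrable data without further regularity assumptions.

\section*{2. The diffusion coefficient}

The exchange symmetry gives $\frac12\E[(h'-h)(\bv g'-\bv g)]=\E[h\,(\bv g-\bv g')]$. At fixed $\bv w$, both $\bv g'$ and $\bv W$ average to zero. We obtain an exact expression for the current,
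\begin{equation}
\langle h\,\bv w\rangle=\tfrac12\E[(h'-h)(\bv g'-\bv g)] .
\label{flux}
\end{equation}
The exact Chapman-Enskog coefficient and the parameter $\epsilon$ are defined by
\begin{equation}
D(\theta)=\sup_\chi\,\big[2\langle\chi w_z\rangle-\cE(\chi)\big],\qquad
\epsilon=\frac1\Lambda\int_0^{\theta_1}D(\theta)\,d\theta ,
\label{eps}
\end{equation}
where $\langle\chi^2\rangle<\infty$. Equivalently, $D$ is the smallest constant with
\begin{equation}
|\langle h\,\bv w\rangle|^2\le D\,\cE(h)\quad\text{for all }h.
\label{Dineq}
\end{equation}
The angular average of $(g_z'-g_z)^2$ is $2g^2/3$. The Cauchy-Schwarz inequality in Eq.~(\ref{flux}) therefore gives
\[
D\le D_+\equiv\tfrac13\E[g^2/B_\theta]=\tfrac13\big(\E g^3+\eta_\theta^2\,\E g\big),
\qquad \E g=\bar g,\quad \E g^3=4\bar gM/m_r .
\]
Inserting $D_+$ into the integral in Eq.~(\ref{eps}) yields Eq.~(\ref{epsplus}). For a lower bound, the choice $h=w_z$ in Eq.~(\ref{Dineq}) gives $D\ge3(M/m_r)^2/\E[g^2B_\theta]$. For $\eta_\theta>0$ and any real $c$,
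\[
g^2B_\theta=(g^{-1}+\eta_\theta^2g^{-3})^{-1}\le c^2g+(1-c)^2g^3/\eta_\theta^2 .
\]
Averaging and optimizing $c$, we find $1/\E[g^2B_\theta]\ge1/\E g+\eta_\theta^2/\E g^3$, which also holds for $\eta_\theta=0$. Hence
\[
D\ge\frac{9(M/m_r)^2}{\E g\;\E g^3}\,D_+=\frac{9\pi}{32}\,D_+ .
\]

We will also need approximate maximizers in Eq.~(\ref{eps}). The form $\cE$ is bounded and rotation invariant, so the supremum may be restricted to smooth, compactly supported functions $\chi=c(w)w_z$. Suppose that $\chi$ comes within $\delta^2$ of the supremum. Using $\chi+\xi h$ as a trial function and optimizing the number $\xi$, we obtain the first of the relations
\begin{equation}
|\langle hw_z\rangle-\cE(h,\chi)|\le\delta\,\cE(h)^{1/2},\qquad
\langle\chi w_z\rangle=D+O(\delta).
\label{corr}
\end{equation}
The second follows from the first with $h=\chi$, because Eq.~(\ref{Dineq}) implies $\cE(\chi)^{1/2}\le D^{1/2}+\delta$. Since $B_{\theta'}/B_\theta\to1$ uniformly in $g$ as $\theta'\to\theta$, both $D$ and $\cE$ are continuous in $\theta$. For a given $\delta$, finitely many functions $\chi$, each used on an interval, thus cover $[0,\theta_1]$.

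\section*{3. The core}

Consider a smooth initial value $h_0(r)$, and use the scalar product $(h,\chi)=\int\langle h\chi\rangle e^{-\mu r^2/2}d^3r$. Let $h_1$ be the solution at $\theta_1$, and define
\[
S=\Lambda\int_0^{\theta_1}\!d\theta\int\cE(h)\,e^{-(1+\mu)r^2/2}d^3r,\qquad
I=\int|\nabla h_0|^2e^{(1-\mu)r^2/2}d^3r .
\]
The operator $A$ is antisymmetric, so $\|h_1\|^2=\|h_0\|^2-2S$. From $L_\theta h_0=0$ we also have $\partial_\theta(h,h_0)=(h,\bv w\cdot\nabla h_0)$. Equation~(\ref{Dineq}) and the Cauchy-Schwarz inequality then give $|(h_1-h_0,h_0)|\le\sqrt{S\epsilon I}$. It follows that
\begin{equation}
\|h_1-h_0\|^2\le-2S+2\sqrt{S\epsilon I}\le\epsilon I/2 .
\label{core}
\end{equation}
For $h_0=e^{-\nu r^2/2}$ and $2\kappa>1+\mu$, one has $I=3\nu^2(2\pi)^{3/2}(2\kappa-\mu-1)^{-5/2}$. Together with $\rho=(\kappa/2\pi)^{3/2}e^{-\mu r^2/2}\langle h_1\rangle$, this proves Eq.~(\ref{bound}).

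For any $\kappa>0$, we can approximate the initial value in $L^1$ by smooth functions of compact support. Equation~(\ref{core}) and the $L^1$ contraction then show that $\int|\rho-\rho_0|\,d^3r\to0$ as $\Lambda\to\infty$. Thus $P/P_0\to1$ uniformly on bounded ranges of $r$. There $\tau\to0$, and the standard large-argument behavior of ${}_1F_1$ gives $\Phi(\tau)\to1$. The theorem therefore holds for bounded radii.

\section*{4. The edge}

The function $\Phi$ is continuous and positive on $[0,\tau_{\max}]$, by Kummer's transformation ${}_1F_1(-\nu;\mu+1;-x)=e^{-x}{}_1F_1(\kappa+1;\mu+1;x)$. To prove uniform convergence, it remains to consider sequences $\Lambda\to\infty$ and radii $R\to\infty$ along which
\[
s=R^2e^{R^2/2}/\Lambda\;\to\;s_\infty\in[0,\infty),
\]
and to show that $P(R)/P_0(R)\to\Phi(\tau)$ along a subsequence, with $\tau=s_\infty\int_0^{\theta_1}D\,d\theta$. Constants $C$ are uniform along the sequence. We introduce
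\[
y=e^{(R^2-r^2)/2},\qquad d\pi=\frac{y^\mu\,d^3r}{4\pi R}.
\]
On radial functions, $d\pi=(r/R)\,y^{\mu-1}dy$ with $0<y<e^{R^2/2}$. The factor $r/R$ tends to one locally uniformly in $y>0$. It is at most one for $y\ge1$, and at most $(1+2|\ln y|)^{1/2}$ for $y<1$ and $R\ge1$. After multiplying $h$ by a constant, we have
\begin{equation}
(\partial_\theta+A)h=-\frac{R^2y}{s}L_\theta h,\qquad h|_{\theta=0}=y^\nu,\qquad
\frac{P(R)}{P_0(R)}=\frac{\int_{y<1}\langle h_1\rangle\,d\pi}{\int_{y<1}y^\nu\,d\pi}.
\label{edge}
\end{equation}
The denominator tends to $1/\kappa$. By linearity, we can treat different parts of the initial cloud separately.

\subsection*{Atoms from the interior}

Let $h$ solve the evolution equation (\ref{edge}) with initial value one on $Y\le y<2Y$ and zero elsewhere, where $Y\ge2$. Then $0\le h\le1$. We claim that, for every $\lambda>0$ and every integer $p\ge2$,
\begin{equation}
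\int\langle h_1\rangle e^{-\lambda y}d\pi\le C\,Y^{\mu-p/4},
\label{deep}
\end{equation}
with $C$ independent of $Y$.

We apply Eq.~(\ref{flux}) to $h^2$ and use $|\bv g'-\bv g|\le2g$. This gives
\[
|\langle h^2\bv w\rangle|^2\le8\,\cE(h)\,\E[h^2g^2/B_\theta]
\le C\,\cE(h)\,\langle h^2\rangle^{1-1/p}.
\]
The last step is H\"older's inequality, using $h\le1$ and the finite moments of $g^2/B_\theta=g^3+\eta_\theta^2g$. It is this step that controls the fast atoms.

Set $Y_i=Y(1-i/2p)$ for $i=0,\dots,p$. For $i\ge1$, choose a smooth cutoff $0\le\phi_i(y)\le1$ that equals one for $y\le Y_i$ and zero for $y\ge Y_{i-1}$, with $|\partial_y\phi_i|\le C/Y$. In the transition region $y\ge1$, so that $|\nabla\phi_i|=ry|\partial_y\phi_i|\le CR$. Completing the square in $\phi_i\cE(h)^{1/2}$, we obtain
\[
\frac{d}{d\theta}\int\phi_i^2\langle h^2\rangle\,d\pi
=\int\Big[2\phi_i\nabla\phi_i\cdot\langle h^2\bv w\rangle
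-\frac{2R^2y}{s}\,\phi_i^2\,\cE(h)\Big]d\pi
\le\frac CY\int_{y\le Y_{i-1}}\!\langle h^2\rangle^{1-1/p}\,d\pi .
\]
The integral on the left vanishes initially. Define $e_i=Y^{-\mu}\sup_\theta\int_{y\le Y_i}\langle h^2\rangle\,d\pi$. Since $\int_{y\le2Y}d\pi\le CY^\mu$, H\"older's inequality gives
\[
e_0\le C,\qquad e_i\le CY^{-1}e_{i-1}^{1-1/p}.
\]
After $p$ steps, the exponent of $1/Y$ is $p[1-(1-1/p)^p]\ge p/2$. By the Cauchy-Schwarz inequality, the region $y\le Y/2$ contributes at most $CY^{\mu-p/4}$ to Eq.~(\ref{deep}). By number conservation, the remaining region contributes at most $CY^\mu e^{-\lambda Y/2}$. This proves the claim.

\subsection*{Atoms from the crossover region}

Now let the initial value $u_0(y)$ be bounded, with compact support in $(0,\infty)$. The solution is uniformly bounded. It is invariant under joint rotations of $\bv r$ and $\bv w$, so we may evaluate it with $\bv r$ along the $z$ axis and regard it as a function of $(\theta,y,\bv w)$. Put $j=R\langle hw_z\rangle$. The identity for $\int\langle h^2\rangle d\pi$ and Eq.~(\ref{Dineq}) give
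\begin{equation}
R^2\!\iint y\,\cE(h)\,d\pi\,d\theta\le Cs,\qquad
\iint y\,j^2\,d\pi\,d\theta\le Cs .
\label{apriori}
\end{equation}
Along a subsequence, $h$ converges weakly-$*$ to a bounded function $u$, and $j$ converges weakly in $L^2_{\rm loc}$ to a function $J$ with $\iint J^2y^\mu\,dy\,d\theta<\infty$. A nonnegative quadratic form is weakly lower semicontinuous, so the first bound implies $\cE(u)=0$. Hence $u=u(\theta,y)$.

To identify $J$, we test Eq.~(\ref{edge}) with $\psi=\phi(\theta,y)\,c(w)\,\bv w\cdot\bv r/r$. Here $\phi$ is smooth with compact support in $(0,\theta_1)\times(0,\infty)$, and $\chi=c(w)w_z$ is as in Eq.~(\ref{corr}). The result is
\begin{equation}
R\iint y\,\phi\,\cE(h,\chi)\,d\pi\,d\theta
=\frac sR\iint\langle h\,(\partial_\theta+A)\psi\rangle\,d\pi\,d\theta .
\label{test}
\end{equation}
On the $z$ axis, $R^{-1}(\partial_\theta+A)\psi$ tends uniformly to $-y\,\partial_y\phi\;w_z\chi-\phi\,\partial\chi/\partial w_z$. Gaussian integration by parts gives $\langle\partial\chi/\partial w_z\rangle=\mu\langle\chi w_z\rangle$. The right-hand side of Eq.~(\ref{test}) thus tends to
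\[
-s_\infty\langle\chi w_z\rangle\iint u\,\partial_y(y^\mu\phi)\,dy\,d\theta .
\]
We decompose $\phi$ by a partition of unity in $\theta$ and use, on each piece, a function $\chi$ that satisfies Eq.~(\ref{corr}). By Eq.~(\ref{apriori}), replacing $R\,\cE(h,\chi)$ by $j$ and $\langle\chi w_z\rangle$ by $D$ causes a total error $O(\delta)$. Letting $\delta\to0$, we arrive at Fick's law in the weak form
\begin{equation}
\iint J\phi\,y^\mu\,dy\,d\theta=-s_\infty\iint D\,u\,\partial_y(y^\mu\phi)\,dy\,d\theta .
\label{Fick}
\end{equation}
This relation extends to functions $\phi$ that are smooth on $[0,\theta_1]\times[0,\infty)$ and decay exponentially in $y$, together with $\partial_y\phi$. Indeed, it contains no time derivative, and because $u$ is bounded, a cutoff at $y\sim y_0$ produces an error that vanishes as $y_0\to0$.

For $\lambda>0$, define
\[
G(\theta,y)=(1+\lambda\tau_\theta)^{-\mu}
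\exp\Big(-\frac{\lambda y}{1+\lambda\tau_\theta}\Big),\qquad
\tau_\theta=s_\infty\int_\theta^{\theta_1}D\,d\theta' .
\]
Direct differentiation shows that $\partial_\theta G=-s_\infty D\,y^{1-\mu}\partial_y(y^\mu\partial_yG)$. Collisions conserve the atom number, which gives the exact relation
\[
\int\langle h_1\rangle e^{-\lambda y}d\pi-\int u_0\,G(0,y)\,d\pi
=\iint\Big[\langle h\rangle\,\partial_\theta G-\frac rR\,y\,j\,\partial_yG\Big]d\pi\,d\theta .
\]
The regions of very small and very large $y$ contribute uniformly little to the right-hand side. For the first term this follows from the boundedness of $h$, and for the second from Eq.~(\ref{apriori}) and the Cauchy-Schwarz inequality. No assumption on the collisionless region is needed. We can therefore pass to the limit, in which the two terms cancel by Eq.~(\ref{Fick}) with $\phi=\partial_yG$. We conclude that
\begin{equation}
\int\langle h_1\rangle e^{-\lambda y}d\pi\;\to\;\int_0^\infty u_0(y)\,G(0,y)\,y^{\mu-1}dy .
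\label{laplace0}
\end{equation}
The limit does not depend on the subsequence, so the whole sequence converges.

\subsection*{The complete profile}

We split the physical initial value $y^\nu$ into the parts with $y<1/Y$, with $1/Y\le y<Y$, and with $y\ge Y$. By number conservation, the first part contributes at most $\int_0^{1/Y}y^{\kappa-1}(1+2|\ln y|)^{1/2}dy$ to $\int\langle h_1\rangle e^{-\lambda y}d\pi$. For the third part, we sum Eq.~(\ref{deep}) over dyadic shells with $p>4\kappa$ and obtain at most $CY^{\kappa-p/4}$. Both bounds are uniform along the sequence and vanish as $Y\to\infty$. Applying Eq.~(\ref{laplace0}) to the middle part and then letting $Y\to\infty$, we find
\begin{equation}
\int\langle h_1\rangle e^{-\lambda y}d\pi\;\to\;
\int_0^\infty y^{\kappa-1}G(0,y)\,dy=\Gamma(\kappa)\,\lambda^{-\kappa}(1+\lambda\tau)^{\nu}.
\label{laplace}
\end{equation}
We now use the continuity theorem \cite{FellerBook}: if the Laplace transforms of positive measures on $[0,\infty)$ converge for all $\lambda>0$, the limit is the transform of a measure, and the distribution functions converge at its points of continuity. The limiting distribution function $U(y)$ has as its Laplace transform the right-hand side of Eq.~(\ref{laplace}) divided by $\lambda$. For $\tau=0$ this gives $U=y^\kappa/\kappa$. For $\tau>0$, the transform equals $\Gamma(\kappa)\tau^\nu\lambda^{-\mu-1}[1+1/(\lambda\tau)]^\nu$, and termwise inversion of the binomial series for $\lambda\tau>1$ yields
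\[
U(y)=\frac{\Gamma(\kappa)}{\Gamma(\mu+1)}\,\tau^\nu y^\mu\,
{}_1F_1(-\nu;\mu+1;-y/\tau).
\]
By Eq.~(\ref{edge}), $P(R)/P_0(R)\to\kappa\,U(1)=\Phi(\tau)$. This completes the proof of the theorem.

The monotonicity of $\Phi$ follows, with $x=1/\tau$, from
\[
\frac{d}{dx}\big[x^{-\nu}{}_1F_1(-\nu;\mu+1;-x)\big]
=-\nu\,x^{-\nu-1}e^{-x}\,{}_1F_1(\kappa;\mu+1;x),
\]
in which the last factor is positive.

\section*{5. Pauli blocking}

A freely expanding ideal Fermi gas of fugacity $\zeta$ has the stationary occupation $F=[1+\zeta^{-1}e^{(r^2+W^2)/2}]^{-1}$ in the comoving frame. The identity $F(1-F')=\zeta e^{-(r^2+W^2)/2}(1-F)(1-F')$ shows that a dilute minority again obeys Eq.~(\ref{BE}), with two changes. In the definition of $\gamma$, the peak density is replaced by $\zeta\,(Mk_BT/2\pi\hbar^2)^{3/2}$. In the collision operator, $B_\theta$ is multiplied by the symmetric factor $(1-F)(1-F')$.

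This factor lies between $(1+\zeta)^{-2}$ and one. At fixed $\zeta$, the estimates (\ref{core}), (\ref{deep}), and (\ref{apriori}) therefore hold with modified constants. The factor also differs from one by at most $2\zeta y\,e^{-R^2/2}$. By Eq.~(\ref{apriori}), the resulting change of the left-hand side of Eq.~(\ref{test}) tends to zero. Equations~(\ref{Fick}) and (\ref{laplace}), and hence the theorem, remain valid with the same function $D(\theta)$.

\end{document}
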